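\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PEXP}{\mathsf{PEXP}}
\newcommand{\PNP}{\mathsf{P}^{\mathsf{NP}}}

\begin{document}

\title{A Less Subtle Oracle for $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2005, Aaronson built a relativized world in which $\PP$ has linear-size
circuits, even though in the real world it provably does not. We give a short,
self-contained proof of his theorem. The original argument modifies the oracle
repeatedly, and uses a counting argument and a case analysis to show that a
progress measure keeps doubling. We instead maximize one product over the
oracle \textit{and a guess at all the machines' answers}. At the maximum,
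changing any answer at all costs a factor of $9$, and a single derivative
estimate shows that some part of the oracle can be rewritten freely. The same
method shortens the advice from $12n+o(n)$ to $8n+o(n)$ bits, and recovers the
relativized collapse $\PNP=\mathsf{\oplus P}=\PEXP$.
\end{abstract}

\section{Introduction}

Which of our few lower bounds for general circuits require anything beyond
relativizing techniques? Kannan's theorem \cite{kannan}, that
$\mathsf{\Sigma}_2^p$ has no circuits of size $n^k$ for any fixed $k$, does not.
The same statement for $\PNP$ would, by an oracle of Wilson \cite{wilson}. The
class $\PP$ is a case where the barrier is real and has been crossed:
Vinodchandran \cite{vinod} proved that $\PP$ has no circuits of size $n^k$,
while Aaronson \cite{aar} found an oracle that gives it circuits of size $O(n)$.
Our purpose is to show that this oracle is easier to build than it seemed.

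The plan behind such an oracle is to write a table of all the machines' answers
in one of exponentially many ``rows,'' and to hardwire the name of that row into
the circuit. The trouble is that a $\PP$ machine can watch every row at once, so
that writing the answers down might change them. What we need is a
\textit{free row}: one whose contents affect none of the answers, once the rest
of the oracle has been suitably fixed.

\subsection{On Finding a Free Row}

Each answer is the sign of a low-degree polynomial $p_j$ in the oracle bits.
Aaronson combines the $p_j$'s into a progress measure $Q$, with one factor for
each machine, input, sign, and binary order of magnitude. But a change in an
answer need not move $Q$ in any particular direction. So his proof first uses a
counting argument to isolate one $p_j$ that is sensitive to many rows. It then
splits off the factor of $Q$ that matches the current sign and magnitude of
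$p_j$, and distinguishes two cases according to how the other factors behave.
One case is handled directly and the other by a lemma derived from Nisan and
Szegedy \cite{ns}. Either way $Q$ can be doubled, and the process repeats.

Replacing the repetition by ``take an oracle that maximizes $Q$'' would be only
cosmetic. Our change is to let the polynomial depend on a guess $s$ at the whole
vector of answers. We use nonnegative polynomials $P_s$ such that, on every
oracle, the right guess scores at least $9$ times as much as any wrong guess.
Now choose the guess and the oracle with the highest score. Any rewriting that
changes any answer makes $s$ wrong, and so drops $P_s$ to a ninth of its maximum
or less. But a nonnegative polynomial of degree $D$ can fall that far from its
maximum in only $O(D^2)$ disjoint directions, so some row is free.

Thus there is no machine to isolate, no factor to split off, no case analysis,
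and no iteration. Also, because the free row can hold anything, the later input
lengths can live inside it, and we need not revisit the argument to accommodate
them. Section \ref{ORACLE} contains the entire proof, including the $O(D^2)$
bound.

\subsection{On Earlier Work}

The ingredients have a history. From Aaronson \cite{aar} we keep the rows, their
nesting at doubling input lengths, and the idea of applying a degree bound to a
product over machines and magnitudes; his work in turn generalizes that of
Beigel \cite{beigel} and of Buhrman, Fortnow, and Thierauf \cite{bft}. The
polynomial $g$ below comes from Newman's rational approximation of $|x|$
\cite{newman}, as adapted by Beigel, Reingold, and Spielman \cite{brs} to show
that $\PP$ is closed under intersection. Fortnow and Reingold \cite{fr} combined
such approximations to handle many $\PP$ answers at once.

The closest relative of our main lemma is due to Kothari, Kovacs-Deak, Wang, and
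Yang \cite{kkwy}. They bound the minimum block sensitivity of the sign of
\textit{one} polynomial $p$, by going to a point where $|p|$ is largest, flipping
blocks independently, and applying Markov's inequality. This gives the case
$m=1$ of Lemma \ref{free}, with no condition on the magnitude of $p$, and our
last step is the same as theirs. The proof of the Markov-type bound by
evaluation at perfect squares is a variant of \v{S}palek's dual polynomial for OR
\cite{spalek}, which builds on ideas of Buhrman and Szegedy; see also Bun and
Thaler \cite{bt}. What we add is the joint maximization over guesses and
oracles, which makes many polynomials as easy to handle as one.

Finally, Vyas and Williams \cite{vw} recast oracles of this kind as query lower
bounds for the \textsc{Missing-String} problem. Chen, Hu, and Ren \cite{chr}
used that viewpoint to obtain algebrization barriers, for classes weaker than
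exponential-time $\PP$. We know of no previous proof for $\PP$ itself other than
the original.

\section{The Oracle\label{ORACLE}}

We start with A.~A.~Markov's inequality at an endpoint, which has a quick proof
if one is careless about the constant.

\begin{lemma}[Markov]\label{markov}
Let $D\geq1$ be an integer, and let $u$ be a real polynomial of degree at most
$D$, with $u(0)=0$ and $|u(t)|\leq1$ for all $t\in[0,1]$. Then $|u'(0)|<4D^2$.
\end{lemma}

\begin{proof}
The polynomial $h(z)=u(z^2/D^2)/z^2$ has degree less than $2D$, so its finite
difference of order $2D$ vanishes:
\[
\sum_{k=-D}^{D}(-1)^k\binom{2D}{D+k}h(k)=0.
\]
The binomial coefficient is largest at $k=0$, and $|h(k)|\leq1/k^2$ in all the
other terms. Hence $|u'(0)|/D^2=|h(0)|\leq2\sum_{k\geq1}1/k^2<4$.
\end{proof}

Next we find a free row.

\begin{lemma}[``Free Row Lemma'']\label{free}
Let $m,T\geq1$ be integers. Let $p_1,\ldots,p_m$ be real polynomials of degree
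at most $T$ in finitely many Boolean variables, with $1\leq|p_j(X)|\leq2^T$ for
every $j$ and every assignment $X$. Write $\sigma(X)\in\{-1,1\}^m$ for the
vector of their signs. Suppose we are given $N\geq18m^2T^4$ disjoint (possibly
empty) sets of variables, called rows. Then there are an assignment $B$ and a
row $r$ such that $\sigma(X)$ is the same for all $X$ that agree with $B$
outside row $r$.
\end{lemma}

\begin{proof}
Let $g(z)=\prod_{k=1}^{T}(2^k+z)^2$. For $1\leq z\leq2^T$ we have
\[
\frac{g(-z)}{g(z)}=\prod_{k=1}^{T}\left(\frac{2^k-z}{2^k+z}\right)^2\leq\frac19,
\]
since every factor is at most $1$, and a factor with $2^{k-1}\leq z\leq2^k$ is
at most $1/9$. For each guess $s\in\{-1,1\}^m$, let
\[
P_s(X)=\prod_{j=1}^{m}g\bigl(s_jp_j(X)\bigr).
\]
This is a nonnegative polynomial of degree at most $D=2mT^2$. Its $j^{th}$
factor is $g(|p_j(X)|)$ if $s_j$ is the right sign, and $g(-|p_j(X)|)$ if not.

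\textit{Choose $s$ and $B$ together to maximize $P_s(B)$}, and call the maximum
$\mu>0$. Then
\begin{equation}
P_s(X)\leq\frac19P_{\sigma(X)}(X)\leq\frac{\mu}{9}
\qquad\text{whenever }\sigma(X)\neq s.\label{drop}
\end{equation}
If the lemma fails, then for every row $r$ there is an assignment $B^r$, agreeing
with $B$ outside that row, such that $\sigma(B^r)\neq s$. Form a random
assignment $X_t$ by starting from $B$ and, independently for each $r$,
overwriting row $r$ by its contents in $B^r$ with probability $t$. Let
\[
u(t)=\operatorname{E}\left[1-\frac{P_s(X_t)}{\mu}\right].
\]
Each monomial of $P_s$ meets at most $D$ rows, so its expectation is a product
of at most $D$ affine functions of $t$. Thus $u$ is a polynomial of degree at
most $D$. By the choice of $s$ and $B$, we have $u(0)=0$ and $0\leq u\leq1$ on
$[0,1]$. On the other hand, row $r$ alone is overwritten with probability
$t+O(t^2)$, and two or more rows with probability $O(t^2)$. So by (\ref{drop}),
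\[
u'(0)=\sum_{r}\left(1-\frac{P_s(B^r)}{\mu}\right)\geq\frac89N\geq4D^2,
\]
contradicting Lemma \ref{markov}.
\end{proof}

The oracle comes from applying Lemma \ref{free} again and again, each time
inside the previous free row. We measure circuit size in wires, so that an
oracle gate costs as much as its fan-in.

\begin{theorem}[Aaronson]\label{main}
For some oracle $A$, every language in $\PP^A$ is decided, at all input lengths
$n$, by $A$-oracle circuits of size $O(n)$.
\end{theorem}

\begin{proof}
List the probabilistic oracle machines as $M_1,M_2,\ldots$, with each machine
appearing infinitely often and tossing one fair coin per step. Let $U^A$ be the
set of strings $y=1^i0x$ such that $M_i^A$ accepts $x$ within $2^{|y|}$ steps
with probability greater than $1/2$. Every language in $\PP^A$ has the form
$\{x:1^i0x\in U^A\}$, as we see by taking a large enough index $i$ for its
machine. So it is enough to arrange the following.
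\begin{enumerate}
\item[($*$)] For each $\ell=8,16,32,\ldots$, there is a string $\kappa_\ell$ of
length at most $16\ell$ such that, for all $y$ with $|y|<\ell$, we have
$y\in U^A$ if and only if $\kappa_\ell y\in A$.
\end{enumerate}
Indeed, for inputs $x$ of length $n$, take the least such $\ell$ exceeding
$n+i+1$. The circuit is then a single oracle gate of fan-in $O(n)$, which
queries $\kappa_\ell1^i0x$.

We first express $U^A$ by polynomials. Given $y=1^i0x$, let $\tau=2^{|y|}$, and
let $a_y$ count the coin sequences in $\{0,1\}^\tau$ on which $M_i^A$ accepts $x$
within $\tau$ steps. (If $y$ is not of this form, let $a_y=0$.) For each coin
sequence, acceptance is decided by a decision tree of depth at most $\tau$, which
queries strings of length at most $\tau$. Hence
\[
p_y=2a_y-2^\tau-1
\]
is a polynomial of degree at most $\tau$ in those oracle bits. It is positive
exactly when $y\in U^A$. Its values are odd, and $1\leq|p_y|\leq2^\tau+1$.

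Now we build $A$ in stages $\ell=8,16,32,\ldots$. We maintain a string $w$,
initially empty, such that the strings whose membership in $A$ is undecided are
exactly those beginning with $w$. At stage $\ell$, the variables are the
undecided strings of length at most $2^\ell$. For each $r\in\{0,1\}^{7\ell}$,
row $r$ consists of the variables beginning with $wr$. Substitute the decided
bits into the polynomials $p_y$ with $|y|<\ell$. Then Lemma \ref{free} applies to
them, with $m<2^\ell$, $T=2^\ell$, and $N=2^{7\ell}\geq18\cdot2^{6\ell}$. Given
the resulting $B$ and $r$, we do the following.
\begin{enumerate}
\item[(1)] Decide every undecided string that does not begin with $wr$: follow
$B$ if the string is a variable, and otherwise leave it out of $A$. Since row
$r$ is free, this settles whether $y\in U^A$ for all $|y|<\ell$, no matter what
we do later.

\item[(2)] Set $\kappa_\ell=wr0$. Put $\kappa_\ell y$ into $A$ for each
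$y\in U^A$ with $|y|<\ell$. Leave out all other strings beginning with
$\kappa_\ell$, as well as $wr$ itself.

\item[(3)] Replace $w$ by $wr1$.
\end{enumerate}
Every string is eventually decided, since $w$ keeps growing. Moreover
$|\kappa_\ell|$ is the sum of $7\ell'+1$ over the stages $\ell'\leq\ell$, which is
at most $16\ell$. So ($*$) holds.
\end{proof}

The proof gives a little more than we stated.

\begin{enumerate}
\item[(1)] A language in $\mathsf{PE}^A=\mathsf{PTIME}^A(2^{O(n)})$ reduces to
$U^A$ by a map $x\mapsto1^i0\,0^{c|x|}1x$, where $M_i$ discards the padding. So
relative to the same oracle, $\mathsf{PE}$ has linear-size circuits. With
polynomial padding we get $\PEXP\subset\mathsf{P/poly}$.

\item[(2)] For $\PP$ alone, we can replace the clock $2^{|y|}$ by a
quasipolynomial one, so that $T=2^{o(\ell)}$. Row names then need only
$2\ell+o(\ell)$ bits. The hardwired advice becomes $2n+o(n)$ bits for a single
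length $n$, or $8n+o(n)$ bits for all lengths at once. The corresponding figures
in \cite{aar} are $3n+o(n)$ and $12n+o(n)$; the saving comes from dropping the
counting argument.

\item[(3)] In the language of \cite{vw}, polynomials as in Lemma \ref{free}
cannot solve \textsc{Missing-String}. That is, there is a list of $N$ strings of
$m$ bits on which their sign vector is one of the listed strings. To see this,
let the rows be the entries of the list, and write the sign vector in the free
row.
\end{enumerate}

Appendix \ref{COLLAPSE} shows how the same maximization yields
$\PNP=\mathsf{\oplus P}=\PEXP$.

\section{Open Problems}

We leave two questions about Lemma \ref{free}.

\begin{itemize}
\item Must $N$ be quadratic in $m$? For linear polynomials and one-variable
rows, the lemma says that $m$ hyperplanes fail to slice some edge of the
$N$-dimensional cube, and there $N=m^{1+o(1)}$ suffices \cite{xie}. A general
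bound of $m^{1+o(1)}T^{O(1)}$ would cut the advice for a single length to
$n+o(n)$ bits.

\item Does the lemma hold, with $N$ polynomial in $m$ and $T$, if we assume only
that the $p_j$'s have degree at most $T$ and never vanish? It does when $m=1$
\cite{kkwy}. For larger $m$, we needed the bounds on $|p_j|$ to keep the degree
of $g$ small.
\end{itemize}

\section{Appendix: Doing Without the Advice\label{COLLAPSE}}

Aaronson \cite{aar} also collapses $\PEXP$ to $\PNP$, by putting timestamps on
the rows, and to $\mathsf{\oplus P}$, by storing each answer as a parity across
rows. Both devices fit our proof. In place of timestamps we use counters, and
charge for them in the maximization. Nothing here is needed for Theorem
\ref{main}.

\begin{lemma}\label{counter}
In Lemma \ref{free}, suppose that $N\geq21m^2T^4$, and that each row contains $b$
designated variables, where $2^b>4mT^2+1$. Read these as a binary integer, the
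row's counter. Then there are an assignment and a row $r$ such that the counter
of row $r$ exceeds all the other counters, and no change to the remaining
variables of row $r$ affects $\sigma$.
\end{lemma}

\begin{proof}
Let $c(X)$ be the largest counter in $X$. Choose $s$ and $B$ to maximize
$2^{-c(B)}P_s(B)$, and put $\mu=P_s(B)$ and $c=c(B)$. The all-zero assignment,
with its own sign vector as the guess, scores at least $1$. Therefore
$2^c\leq\mu\leq(2^{T+1})^{2mT}\leq2^{4mT^2}$, so $c+1$ fits in a counter. By
maximality, whenever $c(X)\leq c+1$ we have $P_{s'}(X)\leq2\mu$ for all $s'$. If
in addition $\sigma(X)\neq s$, then $P_s(X)\leq2\mu/9$.

Suppose that every row $r$ of $B$ can be rewritten, with counter $c+1$, to give
an assignment $B^r$ with $\sigma(B^r)\neq s$. Define $u$ from these $B^r$'s as
before. Then $u(0)=0$ and $|u|\leq1$ on $[0,1]$, while $u'(0)\geq7N/9>4D^2$,
contradicting Lemma \ref{markov}. So some row $r$ has no such rewriting. Take
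$B$ with the counter of that row set to $c+1$.
\end{proof}

\begin{theorem}[Aaronson]
Relative to some oracle, $\PNP=\mathsf{\oplus P}=\PEXP$.
\end{theorem}

\begin{proof}
Run the construction of Theorem \ref{main} with Lemma \ref{counter} in place of
Lemma \ref{free}. At stage $\ell$, the counter of row $r$ consists of the
variables $wr0z$, where $z$ ranges over the first $b=4\ell$ strings of length
$\ell$. (These are indeed variables, since $17\ell\leq2^\ell$.) The conditions on
$N$ and $b$ hold because $\ell\geq8$.

In step (2), make two exceptions to the strings that are left out. First, set
the counter of the chosen row as Lemma \ref{counter} dictates. Second, for each
$|y|<\ell$, decide the string $wr01^{\ell+1}y$ so that
\[
y\in U^A\quad\Longleftrightarrow\quad
\left|\left\{v\in\{0,1\}^{|wr|}:v01^{\ell+1}y\in A\right\}\right|\text{ is odd}.
\]
This is possible because the strings with $v\neq wr$ are already decided. The
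answer table, the counter, and the parity bits do not collide, since their
suffixes after $wr0$ have lengths less than, equal to, and greater than $\ell$
respectively.

Since $|wr|$ is easily computed from $\ell$ alone, the displayed condition puts
$U^A$ in $\mathsf{\oplus P}^A$. Also, given $w$, binary search with an
$\mathsf{NP}^A$ oracle finds the row with the largest counter, which is the chosen
row. Doing this stage by stage computes $\kappa_\ell$ in time polynomial in
$\ell$, so $U^A\in\mathsf{P}^{\mathsf{NP}^A}$ by ($*$). Finally, every language in
$\PEXP^A$ reduces to $U^A$ by polynomial padding, while both
$\mathsf{\oplus P}^A$ and $\mathsf{P}^{\mathsf{NP}^A}$ are contained in
$\mathsf{EXP}^A\subseteq\PEXP^A$.
\end{proof}

\end{document}
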